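# Structural adaptation over anisotropic Nikolskii classes under $\mathbb L_p$-loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function observed in Gaussian white noise is assumed to be a finite sum of terms $g_i(E_ix)$. The matrices $E_i$, their ranks and the anisotropic Nikolskii classes containing the $g_i$ are all unknown. We find the order of the minimax $\mathbb L_p$-risk for $1\le p\le\infty$ and attain it adaptively, with no logarithmic loss, whenever uniformly consistent estimation is possible. The case of one term answers Problem III of Lepski (2015).

## 1. Introduction

Let $D=[-1/2,1/2]^d$ and let $\mathcal D$ be a bounded open set containing $D$. For a locally integrable $f:\mathbb R^d\to\mathbb R$ we observe
$$X_\varepsilon(\phi)=\int f\phi+\varepsilon\int\phi\,dW$$
for all bounded measurable $\phi$ vanishing outside $\mathcal D$. Here $W$ is Gaussian white noise on $\mathbb R^d$ and $0<\varepsilon<1/e$. The margin $\mathcal D\setminus D$, which may be arbitrarily thin, removes boundary effects. We fix $q\ge1$ and use the risk
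$$\mathcal R^{(p)}_\varepsilon[\tilde f,f]=\big(\mathbb E_f\|\tilde f-f\|_{p,D}^q\big)^{1/q},\qquad 1\le p\le\infty .$$

A *block* is a triple $\vartheta=(s,\vec\beta,\vec r)$ with $1\le s\le d$, $\vec\beta\in(0,\infty)^s$ and $\vec r\in[1,\infty]^s$. It determines the Nikolskii class $\mathbb N(\vartheta,L)$ of functions on $\mathbb R^s$ with smoothness $\beta_j$, measured in $\mathbb L_{r_j}$, along the $j$-th axis (Definition 2).

**Definition 1.** For an $s\times d$ matrix $E$ of rank $s$, put
$$\mathbb S(\vartheta,L,E)=\{g(E\,\cdot):\ g\in\mathbb N(\vartheta,L)\}.$$
For $\boldsymbol\vartheta=(\vartheta_1,\dots,\vartheta_n)$ and $\mathbf E=(E_1,\dots,E_n)$, let $\mathbb F(\boldsymbol\vartheta,L,\mathbf E)$ consist of the sums $f_1+\dots+f_n$ with $f_i\in\mathbb S(\vartheta_i,L,E_i)$.

For $n=1$ this is the multi-index model. It includes the single-index model ($s=1$) and anisotropy in an unknown coordinate system ($s=d$). For $n>1$ it includes additive, interaction and projection pursuit models. We assume no relation between the matrices. Their row spaces may overlap or be arbitrarily close, and the total number of rows may exceed $d$.

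An estimator is *optimally adaptive* over a collection of classes if it attains the order of the minimax risk on each of them. Lepski (2015, Section 4.2, Problem III) asked whether such an estimator exists under $\mathbb L_p$-loss over the classes $\mathbb S(\vartheta,L,E)$. He also proposed the study of additive and projection pursuit structures. We give a positive answer for all the classes of Definition 1.

The difficulty comes from two conflicting requirements. When some $r_j<p$, linear estimators are in general suboptimal, and the usual remedy is to select the smoothing at each point. A pointwise choice among polynomially many matrices brings in a factor $\ln(1/\varepsilon)$, which the minimax rate need not contain. A choice made in a global norm avoids this factor, but the standard rules need smoothers that commute. Smoothers with variable bandwidths in different coordinate systems do not.

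We let the smoothing depend on a *level* $m\in(0,1]$ in place of the point. At level $m$ we select one convolution smoother, which has to be accurate only outside a set of measure $m$. Convolutions commute whatever their orientation. The selected estimators are then glued together by a rule with no tuning parameter.

**Historical notes.** Dimension reduction through structure goes back to Stone (1985). For the $\mathbb L_2$-theory see Chen (1991), Golubev (1992) and Baraud and Birgé (2014).

For known axes, optimal adaptation to inhomogeneous smoothness was achieved by Juditsky (1997) when $d=1$. The anisotropic case was studied by Kerkyacharian, Lepski and Picard (2001) and by Lepski (2015), who found the rates and an optimally adaptive estimator apart from a logarithmic gap on one boundary.

For unknown directions, the closest results are those of Goldenshluger and Lepski (2009) for Hölder components and of Lepski and Serdyukova (2013, 2014) for $s=1$, $d=2$. We compare them with ours after Theorem 3. Serdyukova (2026) studies the price of an unknown orientation in pointwise estimation.

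Our starting point is the method of Lepski and Rebelles (2020), who estimate at a point a bivariate density with independent coordinates in an unknown frame. They do not plug in an estimate of the rotation. They compare the members of a net in pairs, through an auxiliary estimator with a commutativity property, at a threshold set by the capacity of the net. They then remove a superfluous logarithm with a chain of estimators having decreasing thresholds. We use both devices, with the chain indexed by levels.

Other ingredients are also borrowed.

- The form of the comparison rule is that of Goldenshluger and Lepski (2009, 2011).
- Boolean sums of smoothers come from approximation theory (Gordon, 1971).
- The norms (1.1) and the gluing step are modelled on real interpolation (Bergh and Löfström, 1976).
- Thresholds of order $\sqrt{\ln(1/m)}$ are familiar from sparse estimation (Abramovich et al., 2006).

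**Definitions, assumptions and notations.** Write $\Delta_vu=u(\cdot+v)-u$, and let $\mathbf e_j$ be the coordinate vectors.

**Definition 2.** A function $g$ on $\mathbb R^s$ belongs to $\mathbb N(\vartheta,L)$ if for all $j\le s$ and $t\in\mathbb R$
$$\|g\|_{r_j}\le L,\qquad \|\Delta^{\nu_j}_{t\mathbf e_j}g\|_{r_j}\le L|t|^{\beta_j},\qquad \nu_j=\lfloor\beta_j\rfloor+1 .$$

Other orders $\nu_j>\beta_j$, or a separate radius for each $j$, affect only constants.

Let $u^*(m)=\inf\{y\ge0:|\{|u|>y\}|\le m\}$ be the decreasing rearrangement of $u$. For $m>0$ put
$$\|u\|_{(m),A}=\sup_{B\subseteq A,\ |B|\le m}\frac1m\int_B|u|=\frac1m\int_0^m(u1_A)^*. \tag{1.1}$$
Let $\|u\|_{(0),A}=\|u\|_{\infty,A}$, which is the limit as $m\to0$. We omit $A$ when it is the whole space. For $1\le r\le\infty$,
$$u^*(m)\le\|u\|_{(m)}\le m^{-1/r}\|u\|_r,\qquad \|u\|_{(m)}\le\|u\|_{(m/2)}\le2\|u\|_{(m)}. \tag{1.2}$$
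If $\Pi$ is a signed measure of total variation $|\Pi|$ and $A-\operatorname{supp}\Pi\subseteq A'$, then
$$\|\Pi*u\|_{(m),A}\le|\Pi|\,\|u\|_{(m),A'}. \tag{1.3}$$
Hardy's inequality gives, for $1<p<\infty$,
$$\sum_{k\in\mathbb Z}2^k\|u\|_{(2^k)}^p\le C\|u\|_p^p. \tag{1.4}$$

Throughout, $\mathfrak l=\ln(1/\varepsilon)$ and $\delta=\varepsilon^2\mathfrak l$. The constants $C,c>0$ do not depend on $\varepsilon$, on the level or on $f$. They depend on a matrix $E$ only through a number $H\ge1$ such that its singular values lie in $[1/H,H]$.

## 2. Main results

For a block $\vartheta$ put $r^*=\max_jr_j$ and
$$b=\sum_j\frac1{\beta_j},\qquad w=\sum_j\frac1{r_j\beta_j},\qquad w_p=\sum_{j:\,r_j\ne p}\frac1{r_j\beta_j},\qquad \tau(t)=1-w+\frac bt .$$
When $p=\infty$ we set $pw=\infty$, even if $w=0$. Call $\vartheta$ *degenerate* if $pw\ge2+b$, $r^*\le p$ and $\tau(p)\le0$. In that case put $\varphi_\varepsilon(\vartheta)=1$. Otherwise put
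$$\varphi_\varepsilon(\vartheta)=\begin{cases}
\varepsilon^{\frac2{2+b}},& pw<2+b;\\[1mm]
\big(\varepsilon^2\mathfrak l^{\,1+w_p}\big)^{\frac1{2+b}},& pw=2+b;\\[1mm]
\delta^{\frac{\tau(p)}{2\tau(2)}},& pw>2+b,\ \ \tau(p\vee r^*)>0;\\[1mm]
\delta^{\frac{1/p-1/r^*}{w-(2+b)/r^*}},& pw>2+b,\ \ \tau(p\vee r^*)\le0 .
\end{cases}$$
Finally, $\varphi_\varepsilon(\boldsymbol\vartheta)=\max_i\varphi_\varepsilon(\vartheta_i)$.

### 2.1. Lower bound

**Theorem 1.** *For all $1\le p\le\infty$, $L>0$, $\boldsymbol\vartheta$ and $\mathbf E$,*
$$\liminf_{\varepsilon\to0}\ \varphi_\varepsilon^{-1}(\boldsymbol\vartheta)\,\inf_{\tilde f}\ \sup_{f\in\mathbb F(\boldsymbol\vartheta,L,\mathbf E)}\mathcal R^{(p)}_\varepsilon[\tilde f,f]>0 .$$

$\mathbf{1^0}$. The bound holds with all the matrices known. If one block is degenerate, no estimator is uniformly consistent.

$\mathbf{2^0}$. Off the boundary $pw=2+b$, the rates are those found by Lepski (2015) for $s=d$ and known axes. On the boundary there is an extra logarithm, whose power depends on which $r_j$ equal $p$. For $d=1$ a factor of this kind appears in Donoho et al. (1997).

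### 2.2. Selection rule

Fix integers $N,\ell\ge1$. They are a priori bounds on the number of terms and on the smoothness.

*Family of estimators.* Take a compactly supported $\mathsf k\in C^1(\mathbb R)$ with $\int\mathsf k=1$ and set
$$\mathcal K(z)=\sum_{i=1}^\ell\binom\ell i\frac{(-1)^{i+1}}i\,\mathsf k\Big(\frac zi\Big),\qquad K(x)=\prod_{j=1}^d\mathcal K(x_j).$$
Choose the support of $\mathsf k$ so small that $K$ vanishes outside the ball of radius $\rho$, where $2N\rho<\operatorname{dist}(D,\mathcal D^c)$. For an invertible $d\times d$ matrix $\Lambda$ put
$$V_\Lambda=|\det\Lambda|,\qquad K_\Lambda=V_\Lambda^{-1}K(\Lambda^{-1}\cdot),\qquad T_\Lambda u=K_\Lambda*u .$$

The levels are indexed by the integers $k\le0$, with
$$m_k=2^k,\qquad\eta_k=\varepsilon m_k,\qquad\lambda_k=2+|k|.$$
For $p=\infty$ we use one further level $k=\star$, with $m_\star=0$, $\eta_\star=\varepsilon$ and $\lambda_\star=\mathfrak l$.

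The net $\mathfrak M_k$ consists of the matrices with entries in $\eta_k^4\mathbb Z$, operator norm at most $1$ and $V_\Lambda\ge\eta_k^3$. We add to it a symbol $\varnothing$ with $T_\varnothing=0$. Put $\sigma_k(\varnothing)=0$ and
$$\sigma_k(\Lambda)=\mathbf A\varepsilon\Big(\frac{\lambda_k}{V_\Lambda}+\frac{\ln(1/\eta_k)}{m_k\vee V_\Lambda}\Big)^{1/2}, \tag{2.1}$$
where $\mathbf A=\mathbf A(K,\mathcal D,q)$ is fixed in Lemma 2.

For $\theta=(\Lambda_1,\dots,\Lambda_N)\in\mathfrak M_k^N$ define
$$T_\theta=\mathrm{Id}-\prod_{i=1}^N(\mathrm{Id}-T_{\Lambda_i}),\qquad\sigma_k(\theta)=\sum_{i=1}^N\sigma_k(\Lambda_i).$$
The operator $T_\theta$ is convolution with a bounded kernel $K_\theta$. The associated estimator is $\hat f_\theta(x)=X_\varepsilon(K_\theta(x-\cdot))$, $x\in D$.

*Auxiliary estimator.* Put $\hat f_{\theta,\theta'}(x)=X_\varepsilon\big((K_\theta*K_{\theta'})(x-\cdot)\big)$. It has the commutativity property $\hat f_{\theta,\theta'}=\hat f_{\theta',\theta}$.

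*Selection at one level.* With $\mathbf a=(1+\|K\|_1)^{2N}$, let
$$R_k(\theta)=\max_{\theta'\in\mathfrak M_k^N}\Big[\|\hat f_{\theta,\theta'}-\hat f_{\theta'}\|_{(m_k),D}-\mathbf a\,\sigma_k(\theta')\Big]_+ .$$
Let $\hat\theta_k$ minimize $R_k(\theta)+\mathbf a\sigma_k(\theta)$ over $\mathfrak M_k^N$, and put $\hat f_k=\hat f_{\hat\theta_k}$.

*Gluing.* For $k<0$ let $G_k=(\hat f_k-\hat f_{k+1})1_D$ and $t_k=G_k^*(3m_k)$. For $p<\infty$ our estimator is
$$\hat f=\hat f_0+\sum_{k<0}\operatorname{sign}(G_k)\,\big(|G_k|-t_k\big)_+ . \tag{2.2}$$
The $k$-th term vanishes outside a set of measure $3m_k$, so the sum is finite at almost every point. For $p=\infty$ we take $\hat f=\hat f_\star$.

To state the oracle inequality, put for a locally integrable $u$
$$\mathcal E_k(u)=\min_{\Lambda\in\mathfrak M_k}\big\{\|u-T_\Lambda u\|_{(m_k),\mathcal D}+\sigma_k(\Lambda)\big\},$$
$$\Phi_p(u)=\Big(\sum_{k\le0}m_k\,\mathcal E_k^p(u)\Big)^{1/p}\quad(p<\infty),\qquad\Phi_\infty(u)=\mathcal E_\star(u).$$

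**Theorem 2.** *Let $1\le p\le\infty$. For every decomposition $f=f_1+\dots+f_N$ into locally integrable functions,*
$$\mathcal R^{(p)}_\varepsilon[\hat f,f]\le C\Big(\sum_{i=1}^N\Phi_p(f_i)+\varepsilon\Big),$$
*where $C$ depends only on $p,q,N,K$ and $\mathcal D$.*

Thus the oracle may split $f$ as it likes, and may use a different bandwidth matrix for each term and each level.

**Theorem 3.** *Let $1\le p\le\infty$, $L>0$ and $H\ge1$. Let $\boldsymbol\vartheta$ consist of at most $N$ non-degenerate blocks, with all smoothness indices less than $\ell$. Then*
$$\limsup_{\varepsilon\to0}\ \varphi_\varepsilon^{-1}(\boldsymbol\vartheta)\,\sup_{\mathbf E}\ \sup_{f\in\mathbb F(\boldsymbol\vartheta,L,\mathbf E)}\mathcal R^{(p)}_\varepsilon[\hat f,f]<\infty,$$
*where $\mathbf E$ ranges over all collections of matrices with singular values in $[1/H,H]$.*

$\mathbf{1^0}$. By Theorems 1 and 3, $\hat f$ is optimally adaptive, which solves Problem III. The estimator does not use $\boldsymbol\vartheta$, $\mathbf E$, $L$ or $H$, and it is the same for all $p<\infty$. The functions are not assumed to be bounded.

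$\mathbf{2^0}$. Goldenshluger and Lepski (2009) treat Hölder components whose directions together form a $d\times d$ matrix with determinant bounded away from zero. Lepski and Serdyukova (2013, 2014) allow an inhomogeneous link when $n=s=1$ and $d=2$, and lose a logarithm in the zone $pw<2+b$. Theorem 3 has none of these restrictions. It also closes the gap on the boundary in Lepski (2015).

$\mathbf{3^0}$. The second term in (2.1) is the price of the net, whose capacity is of order $\ln(1/\eta_k)$. If $m_k$ is below a fixed power of $\varepsilon$, this term is dominated by the first. Otherwise its contribution exceeds the parametric rate only by a small power. So the capacity does not enter the rate, in contrast with the pointwise problem of Lepski and Rebelles (2020).

$\mathbf{4^0}$. We make no claim of computational efficiency, and our constants grow exponentially with $N$.

### 2.3. Smoothness along more than $d$ directions

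The freedom to change the frame with the level can improve the rate. Let $v_1,\dots,v_M$ span $\mathbb R^d$, and attach to each $v_j$ a pair $(\beta_j,r_j)$ with $\beta_j<\ell$. Let $\mathbb V$ be the class of functions on $\mathbb R^d$ with
$$\|f\|_{r_j}\le L,\qquad\|\Delta^{\nu_j}_{tv_j}f\|_{r_j}\le L|t|^{\beta_j},\qquad j\le M,\ t\in\mathbb R .$$
Each set $\Sigma\subseteq\{1,\dots,M\}$ that indexes a basis defines a block, with quantities $b_\Sigma,w_\Sigma,\tau_\Sigma$. Put
$$Y_\Sigma(m)=\big(\varepsilon^2m^{-w_\Sigma}\ln(e/m)\big)^{\frac1{2+b_\Sigma}},\qquad Y(m)=\min_\Sigma Y_\Sigma(m),\qquad m_\circ=\max_\Sigma\delta^{\frac{b_\Sigma}{2\tau_\Sigma(2)}}.$$

**Theorem 4.** *Let $p<\infty$, and suppose that $w_\Sigma<1$ and $pw_\Sigma\ne2+b_\Sigma$ for every basis. Then the minimax risk on $\mathbb V$ is of order*
$$\psi_\varepsilon=\max_{m_\circ\le m\le1}m^{1/p}Y(m),$$
*and the estimator (2.2) attains this order.*

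For example, take three pairwise non-parallel directions in the plane, with $(\beta_j,r_j)=(1,\infty),(1,\infty),(2,1)$, and let $p>7$. Theorem 3 gives $\varepsilon^{1/2}$ for one basis and $\delta^{(p+3)/(5p)}$ for the other two. The maximum in Theorem 4 is reached at $m\asymp\delta^{1/4}$, and $\psi_\varepsilon\asymp\delta^{(p+1)/(4p)}$. This is polynomially faster than all three.

## 3. Proofs of Theorems 1–4

The lemmas stated here are proved in Section 4. Except in Theorem 2, $\varepsilon$ is assumed small. We first collect parameters common to the lower and upper bounds.

Fix a block and write $\varphi=\varphi_\varepsilon(\vartheta)$ and $\varphi_0=\varepsilon^{2/(2+b)}$. For $h\in(0,\infty)^s$ put $V_h=\prod_jh_j$. For $y,m>0$ let
$$h_j(y,m)=(ym^{1/r_j})^{1/\beta_j},\qquad\text{so that}\qquad V_{h(y,m)}=y^bm^w .$$

*The extreme level.* We distinguish two cases.

- Case I: $\tau(p\vee r^*)>0$ and $\tau(2)>0$.
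- Case II: $\tau(r^*)\le0$, $r^*>p$ and $pw\ge2+b$.

A non-degenerate block with $pw\ge2+b$ falls under one of them. Indeed, here $\tau(p)\le1-2/p$, so $\tau(p)>0$ forces $p>2$ and hence $\tau(2)>0$. Define $(m_+,y_+)$ by
$$y_+^{2+b}m_+^w=\delta,\qquad y_+=m_+^{(1-w)/b}\ \text{ in case I},\qquad y_+=m_+^{-1/r^*}\ \text{ in case II}. \tag{3.1}$$
Then $m_+$ is a positive power of $\delta$; in case I it equals $\delta^{b/(2\tau(2))}$. Also $y_+\ge\varphi_0$. Substitution shows that
$$m_+^{1/p}y_+=\varphi\ \ \text{if }pw>2+b,\qquad m_+^{1/p}y_+=\delta^{\frac1{2+b}}\le\varphi\ \ \text{if }pw=2+b. \tag{3.2}$$
In particular, $\varepsilon\le\varphi_0\le\varphi$ for every block.

For $h=h(y_+,m_+)$ we have
$$h_j^{\beta_j}=m_+^{\tau(r_j)/b},\quad V_h=m_+\quad\text{(case I)};\qquad h_j^{\beta_j}=m_+^{1/r_j-1/r^*},\quad V_h=m_+^{1-\tau(r^*)}\quad\text{(case II)}.$$
So in both cases $h\in(0,1]^s$ and $V_h\le m_+$.

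*The boundary.* Let the block be non-degenerate with $pw=2+b$, and put $J=\{j:r_j=p\}$. Then $p>1$ because $w\le b$, and $J\ne\{1,\dots,s\}$ because otherwise $pw=b$. Define
$$y'_k=\varphi\,(\mathfrak l\,m_k)^{-1/p},\qquad h'_{kj}=h_j(y'_k,m_k)\ \ (j\notin J),\qquad h'_{kj}=\varphi^{1/\beta_j}\ \ (j\in J). \tag{3.3}$$
We have $(y_k')^{2+b}m_k^w=\varphi^{2+b}\mathfrak l^{-w}$. For $j\in J$, the value $h'_{kj}$ exceeds $h_j(y'_k,m_k)$ by the factor $\mathfrak l^{1/(p\beta_j)}$. Hence
$$V_{h'_k}(y'_k)^2=\varphi^{2+b}\,\mathfrak l^{-w_p}=\delta. \tag{3.4}$$

### 3.1. Proof of Theorem 1

**Lemma 1.** *Let $I$ be a finite set and $R=1/\lceil|I|^{1/s}\rceil$. Let $\mu_i,y_i>0$ and $h_i\in(0,R]^s$, $i\in I$, satisfy*
$$V_{h_i}\le\mu_i\le R^s,\qquad V_{h_i}y_i^2\le C_0\,\varepsilon^2\ln(4R^s/\mu_i). \tag{3.5}$$
*Suppose that each $j\le s$ satisfies one of the following conditions.*

*(a) $y_i\mu_i^{1/r_j}\le h_{ij}^{\beta_j}$ for all $i$, and each interval $[t,2t]$ contains $h_{ij}$ for at most $C_0$ values of $i$.*

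*(b) $r_j=p<\infty$, $h_{ij}=h_j$ does not depend on $i$, and $\sum_i\mu_iy_i^p\le C_0h_j^{p\beta_j}$.*

*Then the minimax risk on $\mathbb S(\vartheta,L,E)$ is at least $c\,\|(\mu_i^{1/p}y_i)_{i\in I}\|_{\ell_p}$, where $c$ may depend on $C_0$ but not otherwise on these data.*

The class $\mathbb F(\boldsymbol\vartheta,L,\mathbf E)$ contains each $\mathbb S(\vartheta_i,L,E_i)$, so it suffices to treat one block.

$\mathbf{1^0}$. Except for non-degenerate blocks on the boundary, we take $|I|=1$ and $h=h(y,\mu)$. Then $R=1$ and (a) holds.

- If $pw<2+b$, take $\mu=1$ and $y=\varphi_0$. Then $V_hy^2=\varepsilon^2$.
- If $pw>2+b$ and the block is non-degenerate, take $(\mu,y)=(m_+,y_+)$. Then $V_hy^2=\delta$ and $\ln(4/\mu)\ge c\mathfrak l$.
- If the block is degenerate, take $\mu=e^{-1/\varepsilon^2}$ and $y=\mu^{-1/p}$. Then $h_j\le1$, $V_h=\mu^{1-\tau(p)}\le\mu$ and $V_hy^2=\mu^{w-(2+b)/p}\le1$.

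In each case (3.5) holds and $\mu^{1/p}y=\varphi$.

$\mathbf{2^0}$. On the boundary put $\alpha=[2(1+\ell')(2+b)]^{-1}$, where $\ell'=\max_j\beta_j$. Take
$$I=\{k:\varepsilon^{2\alpha}\le m_k\le\varepsilon^\alpha\},\qquad(\mu_k,y_k,h_k)=(m_k,y'_k,h'_k).$$
Then $|I|\asymp\mathfrak l$ and $R^s\asymp1/\mathfrak l$. Since $\varphi\le\varepsilon^{1/(2+b)}$, we have
$$(h'_{kj})^{\beta_j}\le\varphi/m_k\le\varepsilon^{2\alpha\ell'},$$
so that $h'_{kj}\le\varepsilon^{2\alpha}$. Together with (3.4), this gives $h_k'\in(0,R]^s$ and (3.5).

For $j\notin J$, the numbers $h'_{kj}$ form a geometric progression with a fixed ratio different from $1$, so (a) holds. Finally,
$$\sum_{k\in I}m_k(y'_k)^p=|I|\,\varphi^p/\mathfrak l\asymp\varphi^p .$$
This gives (b) for $j\in J$, and Lemma 1 yields the bound $c\varphi$. ∎

### 3.2. Proofs of Theorems 2 and 3

Let $\xi_\Lambda(x)=\varepsilon\int K_\Lambda(x-t)\,W(dt)$, in its continuous version, with $\xi_\varnothing=0$. Put
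$$\zeta_k=\max_{\Lambda\in\mathfrak M_k}\big[\|\xi_\Lambda\|_{(m_k),\mathcal D}-\sigma_k(\Lambda)\big]_+ .$$

**Lemma 2.** *If $\mathbf A=\mathbf A(K,\mathcal D,q)$ is large enough, then $(\mathbb E\zeta_k^q)^{1/q}\le C\eta_k$ at every level, including $k=\star$.*

**Lemma 3.** *For $1\le p<\infty$ and arbitrary integrable functions $\hat f_k$ and $f$ on $D$, the function (2.2) satisfies*
$$\|\hat f-f\|_{p,D}\le C\Big(\sum_{k\le0}m_k\|\hat f_k-f\|^p_{(m_k),D}\Big)^{1/p}.$$

#### 3.2.1. Proof of Theorem 2

Fix a level $k$, write $\|\cdot\|$ for $\|\cdot\|_{(m_k),D}$, and drop the index $k$ from $R,\sigma,\zeta,\hat\theta$. Let $\Lambda_i$ attain the minimum in $\mathcal E_k(f_i)$. Put $\theta=(\Lambda_1,\dots,\Lambda_N)$ and
$$\mathcal B=\sum_i\|f_i-T_{\Lambda_i}f_i\|_{(m_k),\mathcal D}.$$

$\mathbf{1^0}$. All our operators commute, so
$$(\mathrm{Id}-T_\theta)f=\sum_i\prod_{l\ne i}(\mathrm{Id}-T_{\Lambda_l})\,\big(f_i-T_{\Lambda_i}f_i\big).$$
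For any $\theta'=(\Lambda'_1,\dots,\Lambda'_N)$, telescoping gives $\hat f_{\theta'}=T_{\theta'}f+\xi_{\theta'}$ with
$$\xi_{\theta'}=\sum_i\prod_{l<i}(\mathrm{Id}-T_{\Lambda'_l})\,\xi_{\Lambda'_i}.$$
Moreover,
$$\hat f_{\theta'}-\hat f_{\theta,\theta'}=T_{\theta'}(\mathrm{Id}-T_\theta)f+(\mathrm{Id}-T_\theta)\xi_{\theta'}.$$

After substitution, each $f_i-T_{\Lambda_i}f_i$ and each $\xi_{\Lambda_i'}$ is convolved with a measure of total variation at most $\mathbf a$, carried by the ball of radius $2N\rho$. By (1.3),
$$\|\hat f_{\theta'}-\hat f_{\theta,\theta'}\|\le\mathbf a\big(\mathcal B+\sigma(\theta')+N\zeta\big),\qquad\|\hat f_\theta-f\|\le\mathbf a\big(\mathcal B+\sigma(\theta)+N\zeta\big).$$
In particular, $R(\theta)\le\mathbf a(\mathcal B+N\zeta)$.

$\mathbf{2^0}$. By commutativity and the definition of $\hat\theta$,
$$\begin{aligned}\|\hat f_{\hat\theta}-\hat f_\theta\|&\le\|\hat f_{\hat\theta}-\hat f_{\theta,\hat\theta}\|+\|\hat f_{\hat\theta,\theta}-\hat f_\theta\|\\&\le R(\theta)+\mathbf a\sigma(\hat\theta)+R(\hat\theta)+\mathbf a\sigma(\theta)\le2\big(R(\theta)+\mathbf a\sigma(\theta)\big).\end{aligned}$$
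Therefore
$$\|\hat f_k-f\|_{(m_k),D}\le3\mathbf a\Big(\sum_i\mathcal E_k(f_i)+N\zeta_k\Big).$$

$\mathbf{3^0}$. For $p=\infty$, take $k=\star$ and apply Lemma 2. For $p<\infty$, Lemma 3 and Minkowski's inequality give
$$\|\hat f-f\|_{p,D}\le C\sum_i\Phi_p(f_i)+C\sum_{k\le0}\zeta_k .$$
Lemma 2 and the identity $\sum_{k\le0}\eta_k=2\varepsilon$ finish the proof. ∎

#### 3.2.2. Proof of Theorem 3

Since $\Phi_p(0)=0$, Theorem 2 reduces the claim to the bound $\Phi_p(f)\le C\varphi$ for a single term $f=g(E\,\cdot)$ with $g\in\mathbb N(\vartheta,L)$. On $\mathbb R^s$ define
$$S_{j,t}g=\int\mathcal K(z)\,g\Big(\cdot-\frac{tz}{2H}\mathbf e_j\Big)dz,\qquad S_h=\prod_{j\le s}S_{j,h_j},\qquad B_{j,t}=g-S_{j,t}g .$$
Put also $\bar y_l=m_l^{(1-w)/b}$ and $\bar h_l=h(\bar y_l,m_l)$, so that $V_{\bar h_l}=m_l$.

**Lemma 4.** *(i) We have $\|B_{j,t}\|_{r_j}\le Ct^{\beta_j}$ and $\|g-S_hg\|_{(m)}\le C\sum_j\|B_{j,h_j}\|_{(m)}$. In particular, $\|g-S_{h(y,m)}g\|_{(m)}\le Cy$.*

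*(ii) For integers $k\le l\le0$,*
$$\|g-S_{\bar h_l}g\|_{(m_k)}\le C\sum_{i=k}^l\bar y_i .$$
*If $w<1$, then $\|g-S_{\bar h_l}g\|_\infty\le C\bar y_l$ and $\|g\|_\infty\le C$.*

**Lemma 5.** *Let $k\le0$, or let $k=\star$ and $w<1$. Then $\mathcal E_k(f)\le C\|g\|_{(m_k)}$. For every $h\in(0,1]^s$ with $V_h\ge\eta_k^2$,*
$$\mathcal E_k(f)\le C\Big(\|g-S_hg\|_{(m_k)}+\varepsilon\sqrt{\lambda_k/V_h}+\varphi_0\Big).$$

We write $\mathcal E_k=\mathcal E_k(f)$. In steps $1^0$–$4^0$, $p<\infty$.

$\mathbf{1^0}$. *A bound at every level.* We claim that
$$\mathcal E_k\le Cy_k,\qquad y_k=(\varepsilon^2\lambda_km_k^{-w})^{\frac1{2+b}}. \tag{3.6}$$
Let $h=h(y_k,m_k)$, so that $V_h=\varepsilon^2\lambda_k/y_k^2$.

If some $h_j>1$, then $\|g\|_{(m_k)}\le Lm_k^{-1/r_j}\le Ly_k$, and the first bound of Lemma 5 applies. Otherwise $y_k\le1/m_k$, and hence $V_h\ge\eta_k^2$. Then (3.6) follows from the second bound of Lemma 5, Lemma 4(i) and $\varphi_0\le y_k$.

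Now
$$m_ky_k^p=(\varepsilon^2\lambda_k)^{\frac p{2+b}}\,m_k^{1-\frac{pw}{2+b}}. \tag{3.7}$$
If $pw<2+b$, the sum over $k$ is at most $C\varphi_0^p$, as required.

$\mathbf{2^0}$. *Levels below $m_+$.* In both cases I and II,
$$\sum_{k:\,m_k\le m_+}m_k\mathcal E_k^p\le Cm_+y_+^p. \tag{3.8}$$
In case II this follows from $\mathcal E_k\le Cm_k^{-1/r^*}$ and $r^*>p$.

In case I, let $l$ be the largest integer with $m_l\le m_+$, and use $h=\bar h_l$ at all levels $k\le l$. This is allowed because $h_j^{\beta_j}=m_l^{\tau(r_j)/b}\le1$ and $V_h=m_l\ge\eta_k^2$. Put $\kappa=(w-1)_+/b$. The condition $\tau(p)>0$ gives $\kappa<1/p$.

By Lemma 4(ii), the bias at level $k$ is at most $Cy_+(1+l-k)2^{\kappa(l-k)}$. Since $y_+^2m_+=\delta$ and $\lambda_k\le C\mathfrak l(1+l-k)$, the term $\varepsilon\sqrt{\lambda_k/m_l}$ obeys the same bound, and so does $\varphi_0$. Summing over $k\le l$ gives (3.8).

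$\mathbf{3^0}$. *The zone $pw>2+b$.* For $m_k>m_+$ we have $\lambda_k\le C\mathfrak l$, and the exponent of $m_k$ in (3.7) is negative. These levels therefore contribute at most
$$C\delta^{\frac p{2+b}}m_+^{1-\frac{pw}{2+b}}=Cm_+y_+^p .$$
We conclude by (3.8) and (3.2).

$\mathbf{4^0}$. *The boundary.* By (3.8) and (3.2), only the $O(\mathfrak l)$ levels with $m_k>m_+$ remain. Use the bandwidths (3.3).

If some $h'_{kj}>1$, then $j\notin J$, and $\mathcal E_k\le Cy'_k$ as in step $1^0$. Otherwise any $j\notin J$ shows that $y'_k\le1/m_k$, so $V_{h'_k}\ge\eta_k^2$ by (3.4). In both cases Lemmas 4 and 5 give
$$\mathcal E_k\le C\Big(y'_k+\varphi_0+\sum_{j\in J}\|B_{j,\varphi^{1/\beta_j}}\|_{(m_k)}\Big).$$
Each of these levels has $m_k(y'_k)^p=\varphi^p/\mathfrak l$. The functions $B_{j,\varphi^{1/\beta_j}}$, $j\in J$, do not depend on $k$ and have $\mathbb L_p$-norm at most $C\varphi$. By (1.4), the sum of $m_k\mathcal E_k^p$ over these levels is at most $C\varphi^p$.

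$\mathbf{5^0}$. *The case $p=\infty$.* Non-degeneracy means $w<1$. Take $h=\bar h_l$ as in step $2^0$. Then $V_h\ge\delta/(2y_+^2)\ge\varepsilon^2$. Lemmas 4(ii) and 5 give $\mathcal E_\star\le Cy_+=C\varphi$. ∎

### 3.3. Proof of Theorem 4

For a basis $\Sigma$, let $E_\Sigma$ be the inverse of the matrix with columns $v_j$, $j\in\Sigma$, and let $\vartheta_\Sigma$ be the corresponding block. Then $\mathbb V\subseteq\mathbb S(\vartheta_\Sigma,L',E_\Sigma)$ for some $L'$. Since $w_\Sigma<1$, every such block is in case I, and $m_\circ$ is the largest of their values $m_+$. For $m_\circ\le m\le1$,
$$\Big(\frac{Y_\Sigma(m)}{m^{(1-w_\Sigma)/b_\Sigma}}\Big)^{2+b_\Sigma}=\varepsilon^2\ln(e/m)\,m^{-2\tau_\Sigma(2)/b_\Sigma}\le C. \tag{3.9}$$

$\mathbf{1^0}$. *Upper bound.* Applying (3.6) to every basis gives $\mathcal E_k\le CY(m_k)$. Group the levels with $m_k>m_\circ$ according to a basis attaining $Y(m_k)$. Within a group, $m_kY(m_k)^p$ is a constant times a power of $\ln(e/m_k)$ times a nonzero power of $m_k$. Its sum is therefore at most $C$ times its largest term, which is at most $\psi_\varepsilon^p$.

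For $m_k\le m_\circ$, apply (3.8) to the basis with $m_+=m_\circ$. This gives the bound $Cm_\circ(\delta/m_\circ)^{p/2}$. By (3.9), $Y_\Sigma(m_\circ)^{b_\Sigma}m_\circ^{w_\Sigma}\le Cm_\circ$ for every $\Sigma$. Hence
$$c\delta\le Y_\Sigma(m_\circ)^{2+b_\Sigma}m_\circ^{w_\Sigma}\le Cm_\circ Y_\Sigma(m_\circ)^2 ,$$
so $\delta/m_\circ\le CY(m_\circ)^2$. Thus $\Phi_p(f)\le C\psi_\varepsilon$. Since $\varepsilon\le Y(1)\le\psi_\varepsilon$, Theorem 2 gives the upper bound.

$\mathbf{2^0}$. *Lower bound.* Let $m$ attain $\psi_\varepsilon$. Put $y=cY(m)$ and $h_j=h_j(y,m)$ for all $j\le M$. By (3.9), if $c$ is small, then $h_j\le1$ and every basis satisfies
$$\prod_{j\in\Sigma}h_j\le m,\qquad y^2\prod_{j\in\Sigma}h_j\le\varepsilon^2\ln(e/m).$$
Choose $\Sigma$ maximizing $\prod_{j\in\Sigma}h_j$, and apply Lemma 1 to $\vartheta_\Sigma$ and $E_\Sigma$ with the single triple $(m,y,(h_j)_{j\in\Sigma})$.

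It remains to check that the hypotheses built in the proof of that lemma lie in $\mathbb V$. Let $l\notin\Sigma$ and write $v_l=\sum_{j\in\Sigma}a_jv_j$. If $a_j\ne0$, exchanging $j$ for $l$ gives another basis, so $h_l\le h_j$ by maximality. Inequality (4.1) below and the identity $ym^{1/r_l}=h_l^{\beta_l}$ then give
$$\|f\|_{r_l}\le Cc_1,\qquad\|\Delta^{\nu_l}_{tv_l}f\|_{r_l}\le Cc_1|t|^{\beta_l},$$
where the constant $c_1$ of that proof is at our disposal. So the minimax risk is at least $cm^{1/p}Y(m)$. ∎

## 4. Proofs of Lemmas 1–5

We complete $E$ to a $d\times d$ matrix $\bar E$ by adding orthonormal rows orthogonal to its row space. The singular values of $\bar E$ lie in $[1/H,H]$.

**Proof of Lemma 1.** $\mathbf{1^0}$. *The hypotheses.* Write $V_i=V_{h_i}$. Choose disjoint cubes of side $R$ in $[0,1]^s$, one for each $i\in I$. The $i$-th cube contains at least $(8R)^s/V_i$ disjoint boxes with sides $h_{ij}/16$. From these we form $P_i=\lfloor\mu_i/V_i\rfloor$ disjoint groups of $Q_i=\lceil4R^s/\mu_i\rceil\ge4$ boxes each. This is possible because $P_iQ_i\le5R^s/V_i$.

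Shrink the whole picture by a constant $c_2$ such that $\bar E^{-1}[0,c_2]^d\subseteq D$. Fix a nonzero smooth function supported in the open unit cube, and transport it affinely to each box, with the factor $c_1y_i$.

A vector $\varpi=(\varpi_\gamma)$ selects one box in each group $\gamma$. Let $g_\varpi$ be the sum of the selected bumps and $f_\varpi=g_\varpi(E\,\cdot)$.

$\mathbf{2^0}$. *Membership in the class.* Let $g_i$ be the part of $g_\varpi$ in the $i$-th cube. Its support has measure at most $\mu_i$. For a fixed vector $v\neq0$ put $h_{i,v}=\min\{h_{ij}:v_j\ne0\}$. Bounding a difference either by the function or by its derivative, we get
$$\|g_i\|_r\le Cc_1y_i\mu_i^{1/r},\qquad\|\Delta^\nu_{tv}g_i\|_r\le Cc_1y_i\mu_i^{1/r}\min(1,|t|/h_{i,v})^\nu. \tag{4.1}$$
Under (a), the numbers $h_{ij}\le1$ are lacunary and $\nu_j>\beta_j$, so
$$\sum_ih_{ij}^{\beta_j}\le C,\qquad\sum_ih_{ij}^{\beta_j}\min(1,|t|/h_{ij})^{\nu_j}\le C|t|^{\beta_j}.$$
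Under (b), disjointness of the supports gives
$$\|g_\varpi\|_p\le Cc_1h_j^{\beta_j},\qquad\|\partial_j^{\nu_j}g_\varpi\|_p\le Cc_1h_j^{\beta_j-\nu_j},$$
and hence $\|\Delta^{\nu_j}_{t\mathbf e_j}g_\varpi\|_p\le Cc_1|t|^{\beta_j}$. So $g_\varpi\in\mathbb N(\vartheta,L)$ if $c_1$ is small.

$\mathbf{3^0}$. *Testing.* For $g$ supported in $[0,c_2]^s$, a change of variables gives
$$\|g(E\,\cdot)\|_{p,D}\ge c\|g\|_p,\qquad\|g(E\,\cdot)\|_{2,\mathcal D}\le C\|g\|_2 .$$
Let $\varpi$ be uniformly distributed. Fix a group $\gamma$ in the $i$-th cube and condition on the other coordinates of $\varpi$. Compare the $Q_i$ possible laws with the law obtained by leaving the group empty. By (3.5), each Kullback divergence is at most
$$Cc_1^2V_iy_i^2/\varepsilon^2\le\tfrac14\ln Q_i$$
for small $c_1$. By Fano's inequality, any estimate of $\varpi_\gamma$ is wrong with probability at least $1-\frac14-\frac{\ln2}{\ln Q_i}\ge\frac14$.

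Given $\tilde f$, let $\tilde\varpi$ index the nearest hypothesis in $\mathbb L_p(D)$. Then $\|f_{\tilde\varpi}-f_\varpi\|_{p,D}\le2\|\tilde f-f_\varpi\|_{p,D}$. For $p=\infty$, an error in one group of the $i$-th cube costs $cy_i$, and the claim follows. For $p<\infty$,
$$\|f_{\tilde\varpi}-f_\varpi\|^p_{p,D}\ge cZ,\qquad Z=\sum_\gamma V_{i(\gamma)}y_{i(\gamma)}^p1\{\tilde\varpi_\gamma\ne\varpi_\gamma\}.$$
Put $\Gamma=\sum_iP_iV_iy_i^p\ge\frac12\sum_i\mu_iy_i^p$. Then $Z\le\Gamma$ and $\mathbb EZ\ge\Gamma/4$, so $\mathbb EZ^{1/p}\ge\Gamma^{1/p}/4$. This proves the bound for $q=1$, and hence for all $q\ge1$. ∎

**Proof of Lemma 2.** Fix $\Lambda\ne\varnothing$, drop the index $k$, and put $V=V_\Lambda$ and $Z=\|\xi_\Lambda\|_{(m),\mathcal D}$. Each $\xi_\Lambda(x)$ is centered Gaussian with variance $\varepsilon^2\|K\|_2^2/V$.

For $k\le0$, use (1.2) with $r=\lambda$. Since $m^{-1/\lambda}\le2$,
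$$\mathbb EZ\le2\Big(\int_{\mathcal D}\mathbb E|\xi_\Lambda|^\lambda\Big)^{1/\lambda}\le C\varepsilon\sqrt{\lambda/V}.$$
For $k=\star$ the same bound follows from Dudley's entropy inequality. Indeed, $\|\Lambda^{-1}\|\le1/V$, so the increments of $\xi_\Lambda$ have standard deviation at most $C\varepsilon V^{-1/2}\min(1,|x-x'|/V)$, and $\ln(e/V)\le C\mathfrak l$.

Next, $Z$ is the supremum of $\int\xi_\Lambda\psi$ over the functions $\psi$ on $\mathcal D$ with $\|\psi\|_1\le1$ and $\|\psi\|_\infty\le1/m$. By Young's inequality, these Gaussian variables have variance at most
$$\varepsilon^2\min\big(\|K\|_1^2/m,\ \|K\|_2^2/V\big)\le v^2:=C\varepsilon^2/(m\vee V).$$
Gaussian concentration gives $\mathbb P(Z>\mathbb EZ+vx)\le e^{-x^2/2}$ for $x>0$. Put $\varkappa=4d^2+3q$, and take $\mathbf A$ so large that
$$\sigma(\Lambda)\ge\mathbb EZ+v\sqrt{2\varkappa\ln(1/\eta)}.$$
Integrating the tail yields $\mathbb E[Z-\sigma(\Lambda)]_+^q\le Cv^q\eta^\varkappa$. Since $v\le C\eta^{-3/2}$ and $|\mathfrak M_k|\le C\eta^{-4d^2}$, summation over $\Lambda$ gives $\mathbb E\zeta^q\le C\eta^q$. ∎

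**Proof of Lemma 3.** All rearrangements are taken on $D$. Put $\alpha_k=(\hat f_k-f)^*(m_k)$. We use the inequality $(u+u')^*(m+m')\le u^*(m)+(u')^*(m')$. It gives $t_k\le\alpha_k+\alpha_{k+1}$.

Fix $k\le0$. Outside a set of measure $\sum_{l<k}3m_l=3m_k$, all the terms of (2.2) with index $l<k$ vanish. Each remaining term differs from $G_l$ by at most $t_l$, and $\hat f_0+\sum_{k\le l<0}G_l=\hat f_k$. Hence
$$(\hat f-f)^*(4m_k)\le\alpha_k+\sum_{k\le l<0}t_l\le2\sum_{l=k}^0\alpha_l .$$
The intervals $[4m_k,8m_k)$, $k\le0$, cover $(0,1]$. Therefore
$$\|\hat f-f\|_{p,D}^p\le4\cdot2^p\sum_{k\le0}\Big(\sum_{l=k}^02^{-(l-k)/p}\,m_l^{1/p}\alpha_l\Big)^p\le\frac{4\cdot2^p}{(1-2^{-1/p})^p}\sum_{l\le0}m_l\alpha_l^p ,$$
by Young's inequality for sequences. Finally, $\alpha_l\le\|\hat f_l-f\|_{(m_l),D}$ by (1.2). ∎

**Proof of Lemma 4.** (i) By the definition of $\mathcal K$,
$$B_{j,t}=(-1)^\ell\int\mathsf k(z)\,\Delta^\ell_{-tz\mathbf e_j/(2H)}\,g\ dz .$$
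Since $\nu_j\le\ell$, this gives the first bound. The second follows from (1.3) and
$$g-S_hg=\sum_jS_{1,h_1}\cdots S_{j-1,h_{j-1}}B_{j,h_j}.$$
The third follows from (1.2), because $m^{-1/r_j}h_j(y,m)^{\beta_j}=y$.

(ii) The kernel of $S_h$ is bounded by $C/V_h$ and vanishes outside a set of measure $CV_h$. Hence $\|S_hu\|_\infty\le C\|u\|_{(V_h)}$. Write $\bar S_i=S_{\bar h_i}$. By commutativity,
$$\bar S_ig-\bar S_{i-1}g=\bar S_i(g-\bar S_{i-1}g)-\bar S_{i-1}(g-\bar S_ig).$$
Since $V_{\bar h_i}=m_i$, part (i) and (1.2) give $\|\bar S_ig-\bar S_{i-1}g\|_\infty\le C\bar y_i$. Sum over $k<i\le l$ and add the bound $\|g-\bar S_kg\|_{(m_k)}\le C\bar y_k$. This proves the first claim.

If $w<1$, the series of the $\bar y_i$ is geometric and convergent, and we let $k\to-\infty$. Taking $l=0$ and using $\|\bar S_0g\|_\infty\le C\|g\|_{(1)}\le CL$ gives $\|g\|_\infty\le C$. ∎

**Proof of Lemma 5.** $\mathbf{1^0}$. Let $A\subset\mathbb R^d$ be a fixed bounded set and $B\subseteq A$ with $|B|\le m$. The image under $E$ of Lebesgue measure on $B$ has mass at most $m$ and a density bounded by $C$. Hence, for any $u$ on $\mathbb R^s$,
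$$\|u(E\,\cdot)\|_{(m),A}\le C\|u\|_{(m)}. \tag{4.2}$$
Choosing $\Lambda=\varnothing$ proves the first assertion.

$\mathbf{2^0}$. Put
$$\Lambda=(2H)^{-1}\bar E^{-1}\operatorname{diag}(h_1,\dots,h_s,1,\dots,1).$$
Then $\|\Lambda\|\le1/2$, $V_\Lambda\asymp V_h$ and $T_\Lambda f=(S_hg)(E\,\cdot)$.

Let $\Lambda'$ be obtained by rounding the entries of $\Lambda$ to $\eta_k^4\mathbb Z$. Since $\|\Lambda^{-1}\|\le1/V_\Lambda\le C\eta_k^{-2}$, we have $\|\Lambda^{-1}\Lambda'-\mathrm{Id}\|\le C\eta_k^2$. So, for small $\varepsilon$, $\Lambda'\in\mathfrak M_k$ and $V_{\Lambda'}\asymp V_h$. As $K$ is continuously differentiable with compact support,
$$\|K_\Lambda-K_{\Lambda'}\|_1=\|K-K_{\Lambda^{-1}\Lambda'}\|_1\le C\eta_k^2 .$$
By (1.3) and (4.2),
$$\|f-T_{\Lambda'}f\|_{(m_k),\mathcal D}\le C\|g-S_hg\|_{(m_k)}+C\eta_k^2\|g\|_{(m_k)}.$$
The last term is at most $C\varepsilon^2$. Indeed, $\|g\|_{(m_k)}\le L/m_k$ for $k\le0$, and $\|g\|_\infty\le C$ for $k=\star$ by Lemma 4.

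$\mathbf{3^0}$. It remains to bound the second term of (2.1). Put $\alpha=b/(2+b)$. If $k=\star$ or $m_k\le\varepsilon^\alpha$, then $\ln(1/\eta_k)\le C\lambda_k$, so that term is absorbed by the first. Otherwise
$$\varepsilon\sqrt{\ln(1/\eta_k)/m_k}\le\varepsilon^{1-\alpha/2}\sqrt{2\mathfrak l}\le C\varepsilon^{1-\alpha}=C\varphi_0 .$$
Thus $\sigma_k(\Lambda')\le C\big(\varepsilon\sqrt{\lambda_k/V_h}+\varphi_0\big)$, which completes the proof. ∎
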